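\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Dmax}{d_{\max}}

\title{Pinning by a Greedy Sweep: A Short Proof and an Improved Bound for Unsplittable Multicommodity Flows in Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multicommodity flow problem, given amounts of demand have to be sent between pairs of vertices of an undirected capacitated graph. A flow is \emph{unsplittable} if every pair uses only one path.

Alem\'an Espinosa and Schlomberg proved that every feasible instance on an outerplanar graph has an unsplittable flow that overloads no edge by more than $2\Dmax$, where $\Dmax$ is the largest demand. We give a short and self-contained proof, which also lowers the bound to $\frac32\Dmax$. It consists of one greedy lemma and one induction on the number of edges, and it gives a polynomial-time algorithm. It uses neither fractional flows, nor the Okamura--Seymour theorem, nor any result on ring-loading.
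\end{abstract}

\section{Introduction}

Routing several commodities through one network is a basic task in combinatorial optimization. An instance $(G,u,H,d)$ of the \emph{multicommodity flow} problem consists of two undirected graphs on a common vertex set $V$: a \emph{supply graph} $G$ with capacities $u:E(G)\to\mathbb R_{\ge0}$, and a \emph{demand graph} $H$ with values $d:E(H)\to\mathbb R_{\ge0}$. It is \emph{feasible} if $d(h)$ units of flow can be sent between the ends of each $h\in E(H)$, simultaneously and within the capacities.

\medskip
\noindent\textbf{Unsplittable multicommodity flows.}
If every demand must follow a single path, then even a feasible instance may force some edge to be overloaded. One would like to bound the overload by a small multiple of $\Dmax:=\max_h d(h)$.

Dinitz, Garg, and Goemans~\cite{DGG} obtained the bound $\Dmax$ when all demands share a source. When $G$ is a cycle, which is the \emph{ring-loading} problem, Schrijver, Seymour, and Winkler~\cite{SSW} obtained $\frac32\Dmax$. Cycles are the simplest $2$-connected \emph{outerplanar} graphs, that is, graphs that can be drawn in the plane without crossings and with every vertex on the outer face. For outerplanar $G$, Shapley and Shmoys~\cite{SS} gave a bound that grows logarithmically with the number of faces. Alem\'an Espinosa and Kumar~\cite{AK} replaced it by $3.6\,\Dmax$, and Alem\'an Espinosa and Schlomberg~\cite{AS} by $2\Dmax$. To our knowledge, the latter is the best previous bound, and \cite{AS} contains its only proof.

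\subsection{Our Contributions}

We give a short proof of the main theorem of~\cite[Theorem~1.1]{AS}, with $\frac32$ in place of $2$.

\begin{restatable}{theorem}{theoremmain}\label{thm:main}
Suppose that $G$ is outerplanar and that $(G,u,H,d)$ satisfies the cut-condition, as every feasible instance does. Then one can find in polynomial time an unsplittable flow $y$ with
\[y(e)\le u(e)+\tfrac32\Dmax\qquad\text{for every }e\in E(G).\]
\end{restatable}

Thus the constant of Schrijver, Seymour, and Winkler is valid for all outerplanar graphs. It is also shown in~\cite{AS} that no constant below $\frac43$ is possible. Section~\ref{sec:lower}, which is independent of the proof of Theorem~\ref{thm:main}, gives a shortened version of that construction.

\begin{restatable}[Alem\'an Espinosa and Schlomberg]{theorem}{theoremlower}\label{thm:lower}
Given $\varepsilon>0$, there is a feasible outerplanar instance in which each unsplittable flow overloads some edge by more than $(\frac43-\varepsilon)\Dmax$.
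\end{restatable}

The optimal constant for outerplanar graphs therefore lies in $[\frac43,\frac32]$.

\subsection{Related Work}

For cycles, the constant $\frac32$ was lowered to $\frac{19}{14}$ by Skutella~\cite{Sku}, to $\frac{13}{10}$ by D\"aubel~\cite{Dau}, and to $\frac54$ in a recent preprint of Unda~\cite{Und}. Alem\'an Espinosa, Kumar, Poremba, and Shepherd~\cite{AKPS} proved the bound $2\Dmax$ when $G+H$ is planar. Poremba and Shepherd~\cite{PS} proved $6\Dmax$ for a class that contains these instances as well as the planar single-source ones.

\subsection{The Cut-Condition}

Let $\delta_G(S)$ be the set of edges of $G$ with exactly one end in $S$. The \emph{cut-condition} states that
\[d(\delta_H(S))\le u(\delta_G(S))\qquad\text{for every }S\subseteq V.\]
It is clearly necessary for feasibility. By a theorem of Okamura and Seymour~\cite{OS}, it is also sufficient when $G$ is outerplanar. The proofs in~\cite{AK,AS} rely on this fact. Here it is a consequence: divide each demand into $N$ equal parts, apply Theorem~\ref{thm:main}, and take a limit point of the resulting flows as $N\to\infty$.

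\subsection{Technical Contributions and Overview}

To \emph{pin} a demand is to prescribe some vertices on its route, which breaks it into \emph{pieces} that can be routed separately. The proof in~\cite{AS} pins demands along a tight cut. It starts from a fractional flow, and forms a cut instance and a split instance with new capacities. Their feasibility is proved using the structure of the two boundary paths of one side of the cut. A cut that contains all inner edges needs separate treatment, including an uncrossing argument. The recursion ends in two rounding results for ring-loading.

We instead place the vertices on a line from $a$ to $b$, and add an auxiliary edge $e^*=\{a,b\}$. Cuts that separate $a$ from $b$ are allowed to lack capacity, and we bound the load of $e^*$ in terms of the largest deficit. If $G$ has an edge parallel to $e^*$, we delete it, recurse, and fill it with paths taken from $e^*$. Otherwise $G$ consists of two graphs that meet in a cut vertex. A greedy sweep then selects demands to bypass this vertex through $e^*$. We first solve the side that contains the largest deficit, and send the flow on its auxiliary edge through $e^*$ and the other side. No capacity is ever changed, and the remainder of the argument rests on the counting inequality~\eqref{eq:pair} below.

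Several ingredients come from earlier work. From~\cite{AS}, the closest one, we take the ideas of giving one outer edge a better guarantee in the induction, of considering a tightest cut through that edge, and of letting the solution of one subproblem determine the demands of the other. Compensating a deficit by an extra supply edge on one side of a separation, and by extra demand on the other, is the 2-cut reduction of Chekuri, Shepherd, and Weibel~\cite{CSW}; see also~\cite{PS}. Pinning an extreme demand across a tight cut on an outer edge goes back to~\cite{OS}. Greedy rerouting around a cycle was used for fractional ring-loading by Myung, Kim, and Tcha~\cite{MKT}. What we add is the induction hypothesis of Theorem~\ref{thm:induction}, together with the sweep of Lemma~\ref{lem:sweep} that maintains it.

\section{Preliminaries and Notation}

\subsection{Multicommodity Flows}

Both $G$ and $H$ may have parallel edges, and we call the edges of $H$ \emph{demands}. For a set of edges $F$, we write $u(F)$ or $d(F)$ for its total capacity or value. An \emph{unsplittable flow} $y$ assigns to every demand one simple path between its ends. The \emph{load} $y(e)$ is the total value of the demands whose path contains $e$. We discard demands of value zero and scale the input so that $\Dmax=1$. From now on, all demand values lie in $(0,1]$.

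\subsection{Outerplanar Instances}\label{sec:line}

\begin{definition}[Line instance]
Let $a<b$ be integers. An instance is a \emph{line instance on $[a,b]$} if $V=\{a,a+1,\dots,b\}$, consecutive vertices are adjacent in $G$, and there are no supply edges $\{s,t\}$ and $\{s',t'\}$ with $s<s'<t<t'$.
\end{definition}

The usual reduction to blocks shows that it suffices to prove Theorem~\ref{thm:main} for line instances. By the cut-condition, the ends of each demand are connected in $G$. All paths between them enter and leave the same blocks at the same vertices. We pin the demand at these vertices and treat each block $B$ on its own. The cut inequality for $S\subseteq V(B)$ is the original inequality for the union of the components of $G-E(B)$ that meet $S$, so $B$ inherits the cut-condition. A block with an edge either has two vertices, or its outer face is bounded by a Hamiltonian cycle whose chords do not cross. Numbering the vertices in order yields a line instance.

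\subsection{Cut-Condition}

Consider a line instance on $[a,b]$. Its \emph{gaps} are the points $a+\frac12,a+\frac32,\dots,b-\frac12$. A supply edge or demand $\{s,t\}$ \emph{covers} the gaps and vertices strictly between $s$ and $t$. Let $E_i$ and $H_i$ be the sets of supply edges and of demands that cover the gap $i$. The \emph{deficit} of $i$ and the \emph{maximum deficit} are
\[\phi(i):=d(H_i)-u(E_i)\qquad\text{and}\qquad\Phi:=\max_i\phi(i).\]
The \emph{inner cut-condition} requires $d(\delta_H(S))\le u(\delta_G(S))$ only for $S\subseteq V\setminus\{a,b\}$. It implies that
\begin{equation}\label{eq:pair}
\phi(i)+\phi(j)\le 2\,d(H_i\cap H_j)\qquad\text{for all gaps }i<j.
\end{equation}
Indeed, an edge leaves $S=\{v\in V:i<v<j\}$ if and only if it covers exactly one of $i$ and $j$, so
\[d(H_i)+d(H_j)-2\,d(H_i\cap H_j)=d(\delta_H(S))\le u(\delta_G(S))\le u(E_i)+u(E_j).\]

\section{Improved Upper Bound for Outerplanar Instances}

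We recall the statement to be proved.

\theoremmain*

In an instance with maximum deficit $\Phi$, the auxiliary edge will receive a load of at most $f(\Phi)$, where $f$ is the nondecreasing function
\[f(x):=\begin{cases}0&\text{if }x\le\frac32,\\[2pt] x-\frac12&\text{if }x>\frac32.\end{cases}\]

\subsection{The Greedy Sweep}

If a demand $\{s,t\}$ with $s<t$ is sent through the auxiliary edge $\{a,b\}$, then the pieces $\{s,a\}$ and $\{b,t\}$ remain to be routed. They cover exactly the gaps that $\{s,t\}$ does not cover. Doing this for all demands in a set $Q$ therefore changes the deficit of a gap $i$ to
\[\phi_Q(i):=\phi(i)+d(Q)-2\,d(Q\cap H_i).\]

\begin{lemma}\label{lem:sweep}
Consider a line instance that satisfies the inner cut-condition, and a vertex $c$ such that $\phi(j^*)=\Phi$ for some gap $j^*>c$. One can find in polynomial time a set $Q$ of demands covering $c$ such that, with $\gamma:=f(\Phi-d(Q))$,
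\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $d(Q)+\gamma\le f(\Phi)$;
\item $\phi_Q(i)+\gamma\le\frac32$ for every gap $i<c$;
\item $\phi_Q(j)\le\Phi-d(Q)$ for every gap $j>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Q=\emptyset$, which satisfies (a) and (c). Visit the gaps $i<c$ from left to right, and apply the following rule at each of them.
\begin{quote}
While (b) fails at $i$, add to $Q$ a demand $h\in H_i\setminus Q$ whose right end is largest, and update $\gamma$.
\end{quote}
It suffices to show that in each step $h$ exists and covers $c$, and that adding it preserves (a), (c), and (b) at the gaps already passed.

Consider $Q$ and $\gamma$ just before a step at gap $i$. Each member of $Q$ covers $c$ and some gap $i'\le i$. Hence $Q\subseteq H_i$, and the failure of (b) reads $\phi(i)-d(Q)+\gamma>\frac32$. Since $\phi(i)\le\Phi$, this is impossible if $\Phi-d(Q)\le\frac32$. Thus $\gamma=\Phi-d(Q)-\frac12>1$, and substituting this value gives
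\begin{equation}\label{eq:step}
\phi(i)+\Phi>2\,d(Q)+2.
\end{equation}
By~\eqref{eq:pair} and~\eqref{eq:step}, we have $d(H_i\cap H_{j^*})>d(Q)$, so some demand in $H_i\setminus Q$ covers $j^*$. Therefore $h$ exists and covers $c$.

Adding $h$ changes $\gamma$ to $\gamma-d(h)$ or to $0$. As $\gamma>1\ge d(h)$, this is a decrease of at least $d(h)$. Neither $d(Q)$ nor any value of $\phi_Q$ grows by more than $d(h)$. So (a) is preserved, and so is (b) wherever it held.

Finally, let $j>c$ be a gap. If $h$ covers $j$, then both sides of (c) decrease by $d(h)$. If not, then $H_i\cap H_j\subseteq Q$ by the choice of $h$. Using~\eqref{eq:pair} and then~\eqref{eq:step}, we get
\[\phi_Q(j)\le\phi(j)+d(Q)-2\,d(H_i\cap H_j)\le d(Q)-\phi(i)<\Phi-d(Q)-2.\]
So (c) holds at $j$ with slack more than $2$, and adding $h$ reduces the slack by $2\,d(h)\le2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

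The induction is carried by the following stronger statement.

\begin{theorem}\label{thm:induction}
Let $(G,u,H,d)$ be a line instance on $[a,b]$ that satisfies the inner cut-condition, and let $e^*=\{a,b\}$ be a new edge. Then there is an unsplittable flow $y$ in $G+e^*$ with
\[y(e^*)\le f(\Phi)\qquad\text{and}\qquad y(e)\le u(e)+\tfrac32\quad\text{for every }e\in E(G).\]
\end{theorem}

\begin{proof}
We use induction on $|E(G)|$. The base case, in which $G$ is a single edge, is part of Case~1.

\medskip
\noindent\textbf{Case 1:} $G$ has an edge $e=\{a,b\}$.

We first find an unsplittable flow that avoids $e$, obeys the bound on the other edges of $G$, and puts at most $\max\{0,\Phi+u(e)\}$ on $e^*$. If $e$ is the only edge of $G$, then the total demand is $\Phi+u(e)$, and we send all of it along $e^*$. Otherwise, deleting $e$ leaves a line instance, does not affect the inner cut-condition, and raises every deficit by $u(e)$. The induction hypothesis then gives such a flow, because $f(x)\le\max\{0,x\}$.

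If $\Phi\le\frac32$, we move all paths from $e^*$ to $e$ and are done. If $\Phi>\frac32$, we move them one at a time, for as long as the load of $e^*$ exceeds $\Phi-\frac12$. The two edges together carry at most $\Phi+u(e)$. Hence the load of $e$ is below $u(e)+\frac12$ before each move, and below $u(e)+\frac32$ after it.

\medskip
\noindent\textbf{Case 2:} $G$ has no edge $\{a,b\}$.

Let $c$ be the largest neighbor of $a$ in $G$, so that $a<c<b$. No supply edge covers $c$, since it would either join $a$ to a larger neighbor or cross $\{a,c\}$. Thus $E(G)$ is partitioned between the \emph{left graph} $G[\{a,\dots,c\}]$ and the \emph{right graph} $G[\{c,\dots,b\}]$, and both have fewer edges than $G$. We use no other property of $c$. After reversing the line if necessary, we may therefore assume that $\Phi$ is attained at a gap to the right of $c$. Let $Q$ and $\gamma$ be given by Lemma~\ref{lem:sweep}.

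\smallskip
\emph{Pinning.} We replace each demand $h=\{s,t\}$, where $s<t$, by pieces of value $d(h)$. If $t\le c$, then $h$ is its own left piece, and if $s\ge c$, it is its own right piece. If $s<c<t$, there are two possible routes:
\begin{center}
\begin{tabular}{lcc}
 & left piece & right piece\\ \hline
through $c$ & $\{s,c\}$ & $\{c,t\}$\\
through $e^*$ & $\{s,a\}$ & $\{b,t\}$
\end{tabular}
\end{center}
We choose the route through $e^*$ if $h\in Q$, and the route through $c$ otherwise. Pieces whose two ends coincide are omitted.

This defines line instances on the left and the right graph, in which each gap $i$ has deficit $\phi_Q(i)$. Both satisfy the inner cut-condition. Indeed, a demand has at most one piece on each side, and a vertex outside $\{a,b,c\}$ is an end of the demand exactly when it is an end of its piece on that side. So each cut in question has the same demand and capacity as before.

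\smallskip
\emph{The right instance.} Apply the induction hypothesis to the right instance, with auxiliary edge $e'=\{c,b\}$. Let $R$ be the set of demands whose right piece is routed over $e'$. By (c) and the monotonicity of $f$, we have $d(R)\le\gamma$. For each $h=\{s,t\}\in R$, we delete $e'$ from the path and repair the route as follows.
\begin{itemize}
\item If $s\ge c$, we give $h$ the left piece $\{c,a\}$ and let it use $e^*$. Together, these replace $e'$.
\item If $s<c<t$, then the path starts at $c$ or at $b$, so $e'$ was its first edge. The remainder joins the other one of $c$ and $b$ to $t$. We switch $h$ to the other route in the table, whose right piece is served by this remainder.
\end{itemize}

\emph{The left instance.} Only the demands in $R$ have changed, and each of them has at most one left piece and uses $e^*$ at most once. Hence the load of $e^*$ is at most $d(Q)+\gamma\le f(\Phi)$, by (a). Likewise, each gap $i<c$ now has deficit at most $\phi_Q(i)+\gamma\le\frac32$, by (b). The left instance still satisfies the inner cut-condition, because the repairs add or remove ends of left pieces only at $a$ and $c$. As $f$ vanishes up to $\frac32$, the induction hypothesis routes all left pieces without using an auxiliary edge.

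For each demand, the edges chosen in the left and right graphs, together with $e^*$ where it is used, form a walk between its ends. Shortening these walks to paths increases no load and gives $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:line}, we may assume that we have a line instance with $\Dmax=1$ that satisfies the cut-condition. The cuts $\{v\in V:v<i\}$ show that $\Phi\le0$. So the flow of Theorem~\ref{thm:induction} does not use $e^*$, and it is the required flow in $G$.

The proof of Theorem~\ref{thm:induction} is a recursive algorithm. Case~1 removes a supply edge, and Case~2 partitions the supply edges into two nonempty sets, so there are at most $2|E(G)|-1$ calls. A demand has at most one piece on each side, so no call has more than $|E(H)|$ demands. Capacities and demand values are passed on unchanged. Each call only computes deficits, runs at most one sweep, and edits paths. The running time is therefore polynomial.
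\end{proof}

\section{Lower Bound for Outerplanar Instances}\label{sec:lower}

\theoremlower*

The three-demand cycles below, and the idea of arranging them in a chain, are from~\cite{AS}. There, four chains are attached to a central cycle that carries two further demands. We observe that a single chain is enough.

\begin{proof}
Choose an integer $n\ge3$ with $\frac{2}{3n}<\varepsilon$, and let $\eta:=\frac13-\frac2{3n}$. The supply graph is the union of the cycles
\[C_k=p_k,\,s_1^k,\,s_2^k,\,s_3^k,\,p_{k+1},\,q_{k+1},\,t_1^k,\,t_2^k,\,t_3^k,\,q_k,\,p_k\qquad(k=0,\dots,n).\]
It is a subdivided ladder with \emph{rungs} $r_k=\{p_k,q_k\}$ for $k=0,\dots,n+1$, so it is outerplanar. The cycle $C_k$ has two \emph{unit demands} $\{s_1^k,t_1^k\}$ and $\{s_3^k,t_3^k\}$ of value $1$, and a demand $\{s_2^k,t_2^k\}$ of value $2\eta$. Thus $\Dmax=1$. We call $s_2^k$ and $t_2^k$ the \emph{middle vertices} of $C_k$.

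Route the demands of $C_k$ fractionally within $C_k$. Each unit demand sends $k/n$ over $r_k$ and the rest over $r_{k+1}$, and the third demand sends $\eta$ each way. Let the capacities be the resulting loads, so that the instance is feasible. The edges at middle vertices get capacity $1+\eta$. The rungs $r_0$ and $r_{n+1}$ get capacity $\eta$, and the other rungs get $2+\frac2n+2\eta=3-\eta$.

Suppose that an unsplittable flow overloads every edge by less than $1+\eta$. Then at most one unit demand passes through any middle vertex. Otherwise, counting the demand that ends there, one of its two edges would carry at least $2+2\eta$. On the other hand, the two middle vertices of $C_k$ separate the ends of both unit demands of $C_k$. So these two demands take one middle vertex of $C_k$ each, and no other unit demand visits either vertex. As this holds for every $k$, each unit demand stays within its own cycle. If $\{s_1^k,t_1^k\}$ takes $s_2^k$, then both unit demands of $C_k$ use $r_{k+1}$, and otherwise both use $r_k$.

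Neither $r_0$ nor $r_{n+1}$ can carry two units, since $2-\eta>1+\eta$. Hence two of the $n+1$ cycles use the same one of the remaining $n$ rungs. This rung is overloaded by at least $4-(3-\eta)=1+\eta$, a contradiction. The theorem follows, because $1+\eta>\frac43-\varepsilon$.
\end{proof}

\end{document}
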